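\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xcolor,tikz}
\usepackage[margin=3.1cm]{geometry}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\newcommand{\Sn}{\mathfrak{S}_{n+1}}
\newcommand{\NC}{\mathsf{NC}(\Sn,c)}
\newcommand{\FC}{\mathsf{FC}(\Sn)}
\newcommand{\tl}{\mathrm{TL}_n}
\newcommand{\A}{\mathbb{Z}[v,v^{-1}]}
\newcommand{\leqv}{\leq_{\mathcal{V}}}
\newcommand{\lt}{\ell_{\mathcal{T}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{exple}[theorem]{Example}

\title[Straight braids and Temperley-Lieb algebras]{Straight braids and triangular base changes in Temperley-Lieb algebras}
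\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every standard Coxeter element of the symmetric group, the simple elements of the dual braid monoid map to a basis of the Temperley-Lieb algebra. Gobet proved that this basis is triangular with respect to the diagram basis, for an explicit order on noncrossing partitions and an explicit bijection with fully commutative elements. We give a short proof of this theorem. A simple dual braid can be drawn with straight strands, none of them vertical, and counting intersections with vertical lines singles out one leading term in its Kauffman expansion. The order and the bijection are both read off from this count.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Temperley-Lieb algebra $\tl$ is a free $\A$-module whose rank is the Catalan number $C_{n+1}$, and two different Catalan families index natural bases of it. The fully commutative elements $w$ of the symmetric group $\Sn$ index the diagram basis $\{b_w\}$. The noncrossing partitions $x$ attached to a standard Coxeter element $c$ index the simple elements of the dual braid monoid \cite{BKL,BDM,Dual}, and the images $R_x^c$ of these braids in $\tl$ form a second basis. This was discovered by Zinno \cite{Z} for $c=(1,2,\dots,n+1)$. Lee and Lee \cite{LL} found another proof, which Vincenti \cite{Vincenti} extended to all $c$. Their method shows that the $R_x^c$ span the algebra and does not address the shape of the base change.

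Building on \cite{Z,Gob14} and on his thesis \cite{Thesis}, Gobet \cite[Section 7]{Gob} proved for every $c$ that
\[
R_x^c=\sum_{y\leqv x}c_{x,y}\,b_{\varphi(y)}\qquad\text{with $c_{x,x}$ invertible.}
\]
Here $\leqv$ is the order of Gobet and Williams \cite{GW}, and $\varphi$ is an explicit bijection from noncrossing partitions to fully commutative elements. His argument is the only one we know for arbitrary $c$. It puts a total order on the cycles of $x$, builds a word for $x$ accordingly, and extracts a subword by means of five rules. A series of case analyses then shows that this subword is fully commutative, that it represents $\varphi(x)$, that no other subword does, and that it dominates all other fully commutative subwords.

The purpose of this paper is to prove the same theorem, with the same order and the same bijection, from one picture. The simple braid attached to $x$ can be realized by $n+1$ line segments in a cylinder. Seen along the axis, the segments are disjoint chords. Seen from the side, they form a braid diagram. The two views share a coordinate, and the number of segments lying over a given value of that coordinate traces a Dyck path. Smoothing the crossings of the diagram can only lower this path, and exactly one smoothing preserves it. This gives triangularity. It then remains to observe that $\leqv$ compares the paths and that $\varphi$ preserves them. We take the statement and the definitions from \cite{Gob}, but use none of its results.

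The ingredients come from earlier work. The description of simple dual braids by convex polygons is due to Birman, Ko and Lee \cite{BKL} and to Bessis, Digne and Michel \cite[Section 1]{BDM}; we reprove the little we need. Digne and Gobet \cite{DG} passed from these polygons to braid diagrams in order to show that simple dual braids are Mikado braids, and the cylinder also appears in \cite[Section 5]{Gob}. The expansion into smoothings is Kauffman's \cite{Kau87}. Isolating a leading smoothing by intersection numbers is a standard device for skein algebras (see for instance \cite{AF}), and a similar triangularity relates the Specht and web bases \cite{RT,HJO}. Dyck paths were used to describe $\leqv$ in \cite{GW}, and the encoding that arises below is the one recalled in \cite[Section 3.1]{BG}. What we add is the observation that $c$ prescribes a way of slanting the strands for which the leading-term argument applies and returns exactly $\leqv$ and $\varphi$.

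Section~\ref{sec:nc} contains the definitions of $\leqv$ and $\varphi$. Section~\ref{sec:match} attaches a Dyck path to a noncrossing partition, and Section~\ref{sec:braids} straightens the simple dual braids. Section~\ref{sec:tl} deals with the diagram basis. The theorem is proved in Section~\ref{sec:triang}.

\section{Noncrossing partitions and fully commutative elements}\label{sec:nc}

This section sets up the combinatorial objects that occur in the theorem. We fix $n\geq 1$, write $[k]=\{1,\dots,k\}$ and $s_k=(k,k+1)$, and compose permutations from right to left.

\subsection{Noncrossing partitions}\label{sub:nc}
Fix a \defn{standard Coxeter element} $c$, that is, a product of $s_1,\dots,s_n$ in some order. It is an $(n+1)$-cycle which increases from $1$ to $n+1$ and then decreases \cite[Lemma 8.2]{GW}. Let $R_c$ be the set of entries of the increasing part, including $1$ and $n+1$, and let $L_c=[n+1]\setminus R_c$.

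On the circle with diameter $[0,n+2]\times\{0\}$, let $p_k$ be the point with abscissa $k$ which lies on the upper half if $k\in R_c$ and on the lower half if $k\in L_c$. The clockwise order of these points is the cycle $c$.

Let $\lt(x)$ be the least number of transpositions with product $x$. It equals $n+1$ minus the number of orbits of $x$. The set of \defn{noncrossing partitions} is
\[
\NC=\{x\in\Sn\mid \lt(x)+\lt(x^{-1}c)=\lt(c)\}.
\]
By \cite{Biane}, a permutation $x$ belongs to this set if and only if its orbits, which we call \defn{blocks}, span pairwise disjoint convex polygons, and $x$ sends each vertex of a polygon to the next one in clockwise order. There are $C_{n+1}$ such permutations.

A \defn{bump} of $x$ is a pair $i<j$ of elements of a block such that no element $k$ of that block satisfies $i<k<j$. Let $D_x$ and $U_x$ be the sets of smaller and larger ends of bumps, respectively. Thus $k\in D_x$ if and only if $k$ is not the maximum of its block, and $k\in U_x$ if and only if it is not the minimum. The minimum of a block with at least two elements is \defn{initial}, and its maximum is \defn{terminal}. A fixed point $k$ is \defn{nested} if $i<k<j$ for some bump $(i,j)$. We set
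\[
a_k(x)=\#\{\text{bumps }(i,j)\mid i\leq k<j\}=|D_x\cap[k]|-|U_x\cap[k]|.
\]

\subsection{The order}
The \defn{vertical vector} $(x_k^c)_{k\in[n]}$ of \cite[Section 4]{Gob} counts the occurrences of $s_k$ in a word made of one factor $s_{j-1}\cdots s_{i+1}s_is_{i+1}\cdots s_{j-1}$ for each bump $(i,j)$ of $x$. The order of the factors does not affect the count, which is
\begin{equation}\label{eq:vertical}
x_k^c=\begin{cases}2a_k(x)-1&\text{if }k\in D_x,\\ 2a_k(x)&\text{otherwise.}\end{cases}
\end{equation}
By definition, $y\leqv x$ if $y_k^c\leq x_k^c$ for all $k\in[n]$.

\subsection{The bijection}
Let $\FC$ be the set of \defn{fully commutative} permutations, those whose reduced words differ only by commutations. It has $C_{n+1}$ elements. Each $w\in\FC$ has exactly one reduced word of the shape
\[
(s_{i_1}s_{i_1-1}\cdots s_{j_1})\cdots(s_{i_q}s_{i_q-1}\cdots s_{j_q}),\qquad i_1<\dots<i_q,\quad j_1<\dots<j_q,\quad j_m\leq i_m,
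\]
called its \defn{normal form} (see \cite{Jones} or \cite[Section 5.7]{KT}). Hence $w$ is determined by the sets $I_w=\{i_1,\dots,i_q\}$ and $J_w=\{j_1,\dots,j_q\}$.

\begin{definition}[{\cite[Section 3.6]{Gob}}]\label{def:phi}
For $x\in\NC$, let $\varphi(x)$ be the element $w\in\FC$ with the following properties.
\begin{enumerate}
\item For $k\in R_c$, we have $k\in J_w\Leftrightarrow k\in D_x$, and $k-1\in I_w\Leftrightarrow k\in U_x$.
\item For $k\in L_c$, we have $k\in J_w$ if and only if $k$ is initial or a nested fixed point, and $k-1\in I_w$ if and only if $k$ is terminal or a nested fixed point.
\end{enumerate}
\end{definition}

We do not assume that such a $w$ exists or that $\varphi$ is bijective. Both facts are part of Proposition~\ref{prop:phi}. In \cite{Gob} the indices $1$ and $n+1$ belong to $L_c$ as well as to $R_c$. This changes nothing, since (1) and (2) say the same thing for these two indices.

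\section{Matchings and Dyck paths}\label{sec:match}

In this section we encode a noncrossing partition by a Dyck path and express $\leqv$ in terms of it.

\subsection{Profiles}
Consider $2n+2$ marked points with distinct abscissae, lying either on the upper and lower halves of a circle, or on the top and bottom sides of a rectangle. Number them from left to right. A \defn{matching} is a partition of the marked points into pairs. It is \defn{planar} if the pairs can be joined by disjoint arcs inside the disc or the rectangle. The left point of a pair is an \defn{opener} and the right one is a \defn{closer}.

\begin{definition}
The \defn{profile} of a matching is the function
\[
h(m)=\#\{\text{pairs }\{a,b\}\mid a\leq m<b\},\qquad 0\leq m\leq 2n+2.
\]
We compare profiles pointwise, and write $h<h'$ if $h\leq h'$ and $h\neq h'$.
\end{definition}

The profile is a Dyck path, which goes up at openers and down at closers.

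\begin{lemma}\label{lem:sweep}
For a given set of marked points, a planar matching is determined by its profile.
\end{lemma}

\begin{proof}
Planarity depends only on the cyclic order of the points. After moving them vertically, we may therefore assume that they lie on a circle and that the arcs are chords. Sweep a vertical line from left to right, and list the chords meeting it from top to bottom, naming each by its opener. As the chords are disjoint, the list changes only at marked points. At a point of the upper half, either a new chord enters at the top of the list, or the top chord ends. At a point of the lower half, the same happens at the bottom of the list. The profile says which alternative occurs, so it determines all the lists and all the pairs.
\end{proof}

\subsection{The matching of a noncrossing partition}\label{sub:double}
We use the classical doubling of a noncrossing partition. Choose points $k^-$ and $k^+$ on the circle, just before and just after $p_k$ in clockwise order. These are the marked points numbered $2k-1$ and $2k$. From left to right, they appear in the order
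\begin{equation}\label{eq:order}
k^-,\,k^+\quad\text{if }k\in R_c,\qquad\qquad k^+,\,k^-\quad\text{if }k\in L_c.
\end{equation}

For $x\in\NC$, let $M_x$ be the matching which pairs $k^+$ with $x(k)^-$ for every $k$, and let $h_x$ be its profile. The points $k^\pm$, for $k$ in a given block, span a \defn{doubled polygon}. These polygons are pairwise disjoint, and the chords $[k^+,x(k)^-]$ are alternate sides of them. Hence the chords are disjoint and $M_x$ is planar. Since $M_x$ determines $x$, Lemma~\ref{lem:sweep} shows that $x\mapsto h_x$ is injective.

\begin{lemma}\label{lem:steps}
In $M_x$, the point numbered $2k-1$ is a closer if and only if $k\in U_x$, and the point numbered $2k$ is an opener if and only if $k\in D_x$. In particular, $h_x(2k)=2a_k(x)$.
\end{lemma}

\begin{proof}
Let $k\in R_c$. Travelling clockwise from $p_k$, we meet all the indices larger than $k$ before the smaller ones. So $x(k)>k$ if and only if $k\in D_x$, and $x^{-1}(k)<k$ if and only if $k\in U_x$. By \eqref{eq:order}, this is the first assertion. For $k\in L_c$, travel counterclockwise, exchanging $x$ with $x^{-1}$ and $k^+$ with $k^-$. Adding up the first $2k$ steps gives $h_x(2k)=2|D_x\cap[k]|-2|U_x\cap[k]|$.
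\end{proof}

\begin{corollary}\label{cor:order}
For $x,y\in\NC$, we have $y\leqv x$ if and only if $h_y\leq h_x$.
\end{corollary}

\begin{proof}
Let $k\in[n]$. By Lemma~\ref{lem:steps}, $h_x(2k-1)$ equals $2a_k(x)-1$ if $k\in D_x$, and $2a_k(x)+1$ otherwise. Comparing with \eqref{eq:vertical}, we find
\[
x_k^c=\min\{h_x(2k-1),h_x(2k)\},\qquad h_x(2k-1)=2\lfloor x_k^c/2\rfloor+1,\qquad h_x(2k)=2\lceil x_k^c/2\rceil .
\]
The three right-hand sides are nondecreasing in their arguments, and the remaining values of $h_x$ do not depend on $x$.
\end{proof}

\section{Straight diagrams for simple dual braids}\label{sec:braids}

We now show that the chords of $M_x$ are the trajectories of the simple braid attached to $x$.

\subsection{Simple dual braids}
Let $B$ be the braid group on $n+1$ strands, with Artin generators $\mathbf{s}_1,\dots,\mathbf{s}_n$. The \defn{dual braid monoid} \cite{Dual} is generated inside $B$ by elements $i_c(t)$, one for each transposition $t$. They satisfy $i_c(s_k)=\mathbf{s}_k$ and
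\begin{equation}\label{eq:dual}
i_c(t)\,i_c(t')=i_c(tt't)\,i_c(t)\qquad\text{whenever }tt'\in\NC.
\end{equation}
The \defn{simple dual braid} attached to $x\in\NC$ is $i_c(x)=i_c(t_1)\cdots i_c(t_r)$, where $x=t_1\cdots t_r$ is any factorization into $r=\lt(x)$ transpositions.

We view braids as homotopy classes of motions of $n+1$ distinct points of the plane during the time interval $[0,1]$ (see \cite[Chapter 1]{KT}). The configurations with pairwise distinct abscissae form a contractible set, so a motion may start and end at any of them. Its \defn{diagram} is the plot of abscissa against time, with time running upwards and the ordinate deciding which strand passes over. In a product, the right factor is performed first, and so is drawn below. The generator $\mathbf{s}_k$ exchanges the $k$th and $(k+1)$th points by a clockwise half-twist.

\subsection{Straightening}
In the rectangle $[0,n+2]\times[0,1]$, mark a point $k^+$ on the bottom side and a point $k^-$ on the top side, with the same abscissae as on the circle. Thus $k^+$ is the $k$th bottom point and $k^-$ is the $k$th top point. We say that both have \defn{index} $k$. Their order from left to right is still given by \eqref{eq:order}.

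\begin{proposition}\label{prop:straight}
For $x\in\NC$, the braid $i_c(x)$ has a diagram whose strands are the line segments from $k^+$ to $x(k)^-$, $k\in[n+1]$.
\end{proposition}

\begin{proof}
For indices $d_1,\dots,d_m$ in clockwise order, let $\rho(d_1,\dots,d_m)$ be the braid which moves each $p_{d_i}$ to the next one along the boundary of their polygon and fixes the other points. For $m=2$ we thicken the chord into a thin bigon, so that $\rho(i,j)=\rho(j,i)$ is the clockwise half-twist along the chord. We have the familiar identity
\begin{equation}\label{eq:rotation}
\rho(d_1,\dots,d_m)=\rho(d_1,d_2)\,\rho(d_2,d_3)\cdots\rho(d_{m-1},d_m).
\end{equation}
Indeed, let $m\geq3$. On the right-hand side, each $p_{d_i}$ with $i<m$ advances along one side of the polygon. Meanwhile the point starting at $p_{d_m}$ travels backwards to $p_{d_1}$, passing each of the others on the inner side. Its path can thus be pushed through the interior of the polygon onto the remaining side, and the moves can then be made simultaneous.

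Next we show that $i_c((i,j))=\rho(i,j)$ for $i<j$, by induction on $j-i$. If $j=i+1$, both sides equal $\mathbf{s}_i$. Otherwise choose $k$ with $i<k<j$, and list the three indices clockwise as $a,k,b$, where $\{a,b\}=\{i,j\}$. The $3$-cycle $(a,k)(k,b)$ lies in $\NC$, and $\rho(a,k,b)=\rho(b,a,k)$. So \eqref{eq:dual} and \eqref{eq:rotation} give
\[
i_c((a,k))\,i_c((k,b))=i_c((a,b))\,i_c((a,k)),\qquad \rho(a,k)\,\rho(k,b)=\rho(a,b)\,\rho(a,k).
\]
The induction hypothesis applies to $(a,k)$ and $(k,b)$, and the claim for $(a,b)$ follows.

Writing each cycle $(d_1,\dots,d_m)$ of $x$ as $(d_1,d_2)\cdots(d_{m-1},d_m)$ uses $\lt(x)$ transpositions in all. By \eqref{eq:rotation}, the braid $i_c(x)$ therefore turns every polygon of $x$ by one step. The polygons are disjoint, so they can turn simultaneously. We may use the nearby doubled polygons instead, with the $k$th point starting at $k^+$. This point then runs along the chord to $x(k)^-$, and afterwards along a short side to $x(k)^+$. The second stage does not change the order of the abscissae, so it can be omitted. If the chords are travelled at constant speed, each abscissa is an affine function of time, and we obtain the required diagram.
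\end{proof}

From now on we choose the points $k^\pm$ generically. Then, for every $x$, no three segments are concurrent, and the crossings and marked points have pairwise distinct abscissae.

\section{The Temperley-Lieb algebra}\label{sec:tl}

This section recalls the diagram calculus and explains how $I_w$ and $J_w$ appear in it.

\subsection{Diagrams and states}
The \defn{Temperley-Lieb algebra} $\tl$ is the $\A$-algebra generated by $b_1,\dots,b_n$, subject to $b_i^2=(v+v^{-1})b_i$, $b_ib_{i\pm1}b_i=b_i$, and $b_ib_j=b_jb_i$ for $|i-j|>1$. For $w\in\FC$, let $b_w$ be the product of the $b_i$ along a reduced word of $w$. These elements form the \defn{diagram basis} \cite{Jones}.

We use Kauffman's description of this basis (see \cite{Kau90} or \cite[Section 5.7]{KT}). The $b_w$ are exactly the planar matchings of $n+1$ top and $n+1$ bottom points of a rectangle. A product is computed by stacking the left factor above the right one and replacing each closed loop by a factor $v+v^{-1}$. The generator $b_i$ pairs the $i$th and $(i+1)$th points of each side and joins the others straight across. We draw $b_w$ on the marked points $k^\pm$ of the rectangle of Section~\ref{sec:braids}, and denote its profile by $g_w$. This profile depends on $c$ through \eqref{eq:order}. By Lemma~\ref{lem:sweep}, the map $w\mapsto g_w$ is injective.

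Let $\omega\colon B\to\tl^\times$ be the homomorphism given by $\omega(\mathbf{s}_i^{\pm1})=v^{\mp1}-b_i$, and set $R_x^c=\omega(i_c(x))$. The diagrams $1$ and $b_i$ are the two smoothings of the crossing $\mathbf{s}_i^{\pm1}$. A \defn{state} $S$ of a diagram of $\beta\in B$ is obtained by smoothing each crossing in one of the two ways. It consists of a planar matching $b_{w(S)}$ and some number $o(S)$ of loops. Multiplying out gives
\begin{equation}\label{eq:states}
\omega(\beta)=\sum_S u_S\,(v+v^{-1})^{o(S)}\,b_{w(S)},\qquad u_S\in\{\pm v^e\mid e\in\mathbb{Z}\}.
\end{equation}

\subsection{Reading the normal form}
The next lemma is a form of the usual dictionary between diagrams and normal forms \cite{Kau90}.

\begin{lemma}\label{lem:read}
Let $w\in\FC$ and $k\in[n+1]$. Then $k\in J_w$ if and only if $b_w$ pairs $k^+$ with a point of index larger than $k$. Likewise, $k-1\in I_w$ if and only if $b_w$ pairs $k^-$ with a point of index smaller than $k$.
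\end{lemma}

\begin{proof}
Since the sequences $(i_m)$ and $(j_m)$ increase, the letters $s_{k-1}$ and $s_k$ of the normal form make up a subword
\[
s_{k-1}^{\alpha}\,(s_ks_{k-1})^r\,s_k^{\gamma},\qquad r\geq0,\quad\alpha,\gamma\in\{0,1\},
\]
where $\alpha=1$ if and only if $k-1\in I_w$, and $\gamma=1$ if and only if $k\in J_w$. Stack the diagrams of all the letters of the normal form on $n+1$ columns. The $k$th column is interrupted exactly by the letters of this subword, and these alternate. So an arc which enters a column from one side either ends there or leaves on the other side. In other words, arcs never turn back.

It follows that the arc from the bottom point $k^+$ ends at a larger index if and only if it first turns right, that is, if and only if the subword ends with $s_k$. This means $\gamma=1$. In the same way, the arc from $k^-$ ends at a smaller index if and only if the subword begins with $s_{k-1}$, which means $\alpha=1$.
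\end{proof}

\section{Triangular base changes}\label{sec:triang}

We first find the leading term of $R_x^c$, and then identify it.

\subsection{The leading state}

\begin{proposition}\label{prop:lead}
Let $x\in\NC$. There is a unique $\psi(x)\in\FC$ with $g_{\psi(x)}=h_x$, and for some $e\in\mathbb{Z}$ we have
\[
R_x^c\in\pm v^e\,b_{\psi(x)}+\sum_{g_w<h_x}\A\,b_w .
\]
\end{proposition}

\begin{proof}
Apply \eqref{eq:states} to the diagram of Proposition~\ref{prop:straight}. A vertical line $\ell$ lying between the marked points numbered $m$ and $m+1$ meets exactly $h_x(m)$ segments. On the other hand, a state $S$ meets $\ell$ at least $g_{w(S)}(m)$ times, because every arc whose ends are separated by $\ell$ must meet it. Taking $\ell$ away from the crossings, we get $g_{w(S)}\leq h_x$ for every state.

No segment is vertical, so each crossing has two branches going left and two going right. One smoothing, which we call \defn{horizontal}, joins each left branch to a right branch. The other joins the two left branches together and the two right branches together. If $S$ uses the second smoothing at some crossing, take $\ell$ through that crossing. Two intersection points disappear, so $g_{w(S)}(m)\leq h_x(m)-2$, and hence $g_{w(S)}<h_x$.

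There remains the state $S_0$ in which every smoothing is horizontal. The abscissa is strictly monotone along each of its curves, so it has no loop. Its arcs leave each marked point in the same direction as the original segment, so its openers are those of $M_x$. Thus $g_{w(S_0)}=h_x$, and $S_0$ contributes $\pm v^e\,b_{w(S_0)}$. Uniqueness holds because $w\mapsto g_w$ is injective.
\end{proof}

\begin{exple}\label{ex}
Let $c=(1,3,4,2)$, so that $L_c=\{2\}$, and let $x=(1,3,4)$. The three matchings in Figure~\ref{fig} all have profile $(0,1,2,3,2,1,2,1,0)$. The vertical vector of $x$ is $(1,2,1)$, and $\psi(x)=s_1s_2s_3$.
\end{exple}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,every node/.style={font=\tiny,inner sep=2pt}]
\draw[gray] (2.5,0) circle (2.5);
\draw[red,thick] (1.3,2.193) to[bend right=50] (2.9,2.468);
\draw[red,thick] (3.3,2.369) to[bend right=80,looseness=2] (3.8,2.135);
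\draw[red,thick] (0.7,1.735) to[bend right=40] (4.3,1.735);
\draw[red,thick] (1.6,-2.332) to[bend left=80,looseness=2] (2.1,-2.468);
\foreach \a/\b/\t in {0.7/1.735/{1^-},1.3/2.193/{1^+},2.9/2.468/{3^-},3.3/2.369/{\;\;3^+},3.8/2.135/{\;\;4^-},4.3/1.735/{\;\;\;4^+}}
  {\fill (\a,\b) circle (1.6pt); \node[above] at (\a,\b+0.05) {$\t$};}
\foreach \a/\b/\t in {1.6/-2.332/{2^+},2.1/-2.468/{2^-}}
  {\fill (\a,\b) circle (1.6pt); \node[below] at (\a,\b) {$\t$};}
\foreach \s in {5.8,11.6}{
 \begin{scope}[shift={(\s,0)}]
 \draw[gray] (0,-2) rectangle (5,2);
 \foreach \a/\t in {0.7/1,2.1/2,2.9/3,3.8/4}
  {\fill (\a,2) circle (1.6pt); \node[above] at (\a,2) {$\t^-$};}
 \foreach \a/\t in {1.3/{1^+\;\;},1.6/{\;\;\;2^+},3.3/{3^+},4.3/{4^+}}
  {\fill (\a,-2) circle (1.6pt); \node[below] at (\a,-2) {$\t$};}
 \end{scope}}
\begin{scope}[shift={(5.8,0)},red,thick]
\draw (1.3,-2)--(2.9,2); \draw (1.6,-2)--(2.1,2);
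\draw (3.3,-2)--(3.8,2); \draw (4.3,-2)--(0.7,2);
\end{scope}
\begin{scope}[shift={(11.6,0)},red,thick]
\draw (0.7,2) to[bend right=70] (2.1,2);
\draw (1.3,-2)--(2.9,2); \draw (1.6,-2)--(3.8,2);
\draw (3.3,-2) to[bend left=70] (4.3,-2);
\end{scope}
\end{tikzpicture}
\caption{The matching $M_x$ of Example~\ref{ex} (with its chords bent for legibility), the segments of the diagram of $i_c(x)$, and the matching $b_1b_2b_3$ given by the horizontal state.}
\label{fig}
\end{figure}

\subsection{Identification of the bijection}

\begin{proposition}\label{prop:phi}
The map $\psi\colon\NC\to\FC$ is a bijection, and $\psi(x)$ satisfies the conditions of Definition~\ref{def:phi}. Hence $\varphi$ is well defined and equal to $\psi$.
\end{proposition}

\begin{proof}
Since $x\mapsto h_x$ is injective, so is $\psi$. Both sets have $C_{n+1}$ elements, so $\psi$ is bijective. Let $w=\psi(x)$. The openers and closers of $b_w$ are those of $M_x$, which are given by Lemma~\ref{lem:steps}. We combine this with Lemma~\ref{lem:read}.

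If $k\in R_c$, then $k^-$ precedes $k^+$. So $k\in J_w$ if and only if $k^+$ is an opener, that is, $k\in D_x$. Similarly, $k-1\in I_w$ if and only if $k^-$ is a closer, that is, $k\in U_x$. This is condition (1).

If $k\in L_c$, then $k^+$ precedes $k^-$. Call $k$ isolated if $b_w$ pairs these two points with each other. Now $k\in J_w$ if and only if $k\notin U_x$ and $k$ is not isolated, while $k-1\in I_w$ if and only if $k\notin D_x$ and $k$ is not isolated. An arc from $k^+$ to $k^-$ cuts the rectangle in two, so $k$ is isolated exactly when $g_w(2k-2)=g_w(2k)=0$. This reads $a_{k-1}(x)=a_k(x)=0$, and says that $k$ is a fixed point which is not nested. Finally, $k\notin U_x$ means that $k$ is initial or fixed, and $k\notin D_x$ means that $k$ is terminal or fixed. This gives condition (2).
\end{proof}

\subsection{Triangularity}
We can now conclude.

\begin{theorem}[Gobet \cite{Gob}]\label{thm:main}
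Let $c$ be a standard Coxeter element of $\Sn$. The map $\varphi\colon\NC\to\FC$ is a bijection, and for every $x\in\NC$ we have
\[
R_x^c=\sum_{\substack{y\in\NC\\ y\leqv x}}c_{x,y}\,b_{\varphi(y)},
\]
with $c_{x,y}\in\A$ and $c_{x,x}$ invertible.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:phi}, each $w\in\FC$ equals $\varphi(y)$ for a unique $y$, and then $g_w=h_y$. By Corollary~\ref{cor:order}, the inequality $g_w<h_x$ implies that $y\leqv x$ and $y\neq x$. The formula is therefore that of Proposition~\ref{prop:lead}, with $c_{x,x}=\pm v^e$.
\end{proof}

The relation $\leqv$ is a partial order, by Corollary~\ref{cor:order} and the injectivity of $x\mapsto h_x$. The base change is thus triangular, with invertible diagonal, for each of its linear extensions. In particular the $R_x^c$ form a basis of $\tl$, which is the theorem of Zinno and Vincenti.

\begin{rmq}
The proof of Proposition~\ref{prop:lead} uses only the straightness of the strands. It applies to the segments from $k^+$ to $\sigma(k)^-$ for any $\sigma\in\Sn$, with any choice of over- and undercrossings. Choosing one such braid for each profile therefore always yields a basis of $\tl$. When $L_c=\emptyset$, the profile records the positions and the values of the strict excedances of $\sigma$. At $v=1$, and after inverting the permutations, one recovers the bases of Bergeron and Gagnon \cite{BG}. Further bases at $v=1$ were constructed by Hivert, Pilaud and Schwob \cite{HPS}.
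\end{rmq}

\end{document}
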